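\documentclass[10pt,a4paper,oneside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\qH}{q_{\mathrm{HLS}}}
\newcommand{\qC}{q_{\mathrm{CS}}}
\newcommand{\qR}{q_{\mathrm{rad}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}

\title[Range of existence for Schr\"odinger--Poisson--Slater equations]{The optimal range of existence\\ for Schr\"odinger--Poisson--Slater equations\\ at the critical frequency}
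\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the equation
$$-\Delta u+(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u=\abs{u}^{q-2}u\quad\text{in }\R^N$$
has a nontrivial solution of finite energy. For every dimension $N$, every order $\alpha\in(0,N)$ of the Riesz potential, every $p>1$ and all but at most two exponents $q\ge2$, a solution exists if and only if the Poho\v zaev identity allows it. Embeddings of Coulomb--Sobolev spaces account for only a part of this range. In the remaining part we construct infinitely many nonnegative radial solutions made of many thin shells, by maximizing the action jointly over the potential and over the positions of the shells. For some parameters the solutions consist of infinitely many clusters of shells, and have finite energy but infinite charge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

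\subsection{Setting of the problem.}
Let $N\in\N$, $p>1$, $q>1$, and let $I_\alpha(x)=A_\alpha\abs{x}^{\alpha-N}$ be the Riesz kernel of order $\alpha\in(0,N)$. We ask for which exponents the Schr\"odinger--Poisson--Slater equation
\begin{equation}\tag{$\mathcal{SPS}$}\label{sps}
-\Delta u+(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u=\abs{u}^{q-2}u\quad\text{in }\R^N
\end{equation}
has a nontrivial \emph{finite energy solution}, by which we mean a solution $u\in C^2(\R^N)$ with
$$\int_{\R^N}\abs{Du}^2+(I_\alpha\ast\abs{u}^p)\abs{u}^p+\abs{u}^q<\infty.$$
When $N=3$ and $\alpha=p=2$, this is the zero frequency case of Slater's approximation to the Hartree--Fock model, treated by Ruiz \cite{R} and by Ianni and Ruiz \cite{IR}. The general equation was introduced by Mercuri, Moroz and Van Schaftingen \cite{MMV}. Besides the Sobolev exponent, their results involve
$$\qH=\frac{2Np}{N+\alpha},\qquad \qC=2\,\frac{2p+\alpha}{2+\alpha},\qquad \qR=2\,\frac{2p(N-1)+N-\alpha}{3N+\alpha-4}.$$
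We put $q_*=\qR$ if $\alpha>1$ and $q_*=\qC$ if $\alpha\le1$. This is the endpoint beyond which radial functions with finite Dirichlet and Coulomb energies need not belong to $L^q(\R^N)$.

By \cite[theorems 3 and 5]{MMV}, a solution exists if $q\ne\qC$ and $\frac1q$ lies strictly between $\frac12-\frac1N$ and $\frac1{q_*}$. At $q=\qC$ the equation is scale invariant, and is an eigenvalue problem. For all other $q$, the Poho\v zaev identity \cite[section 5]{MMV} gives the necessary condition
\begin{equation}\tag{$\mathcal P$}\label{P}
\frac1q\ \text{ lies strictly between }\ \frac12-\frac1N\ \text{ and }\ \frac{N+\alpha}{2Np}.
\end{equation}
The gap between existence and nonexistence is pointed out in \cite{MMV}; what remains of it after their radial theory is the interval between $\qH$ and $q_*$. The later existence results known to us \cite{BGMMV,MP,MMP,Pe} work inside the range of the embeddings. Outside that range the energy functional takes the value $-\infty$ even on radial functions, and the minimization problems that define groundstates degenerate.

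\subsection{The range of existence.}
We show that the obstruction to existence is the Poho\v zaev identity, and not the failure of the embedding.

\begin{theorem}[Optimal range]\label{t-range}
Let $N\in\N$, $\alpha\in(0,N)$, $p>1$ and $q\in[2,\infty)\setminus\{\qC,q_*\}$. Then \eqref{sps} has a nontrivial finite energy solution if and only if \eqref{P} holds.
\end{theorem}

The new part of theorem~\ref{t-range} is contained in the following statement.

\begin{theorem}[Solutions beyond the embeddings]\label{t-gap}
Let $N\in\N$, $\alpha\in(0,N)$, $p>1$, and let $q\ge2$ lie strictly between $\qH$ and $q_*$. Then \eqref{sps} has infinitely many nonnegative radial finite energy solutions, which are positive if $p\ge2$. If moreover
\begin{equation}\label{towercase}
q>\qH\quad\text{and}\quad(N-\alpha)(q-2)>2(q-p),
\end{equation}
the solutions can be chosen to have local maxima at infinitely many radii and to satisfy $\int_{\R^N}u^p=\infty$.
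\end{theorem}

For example, take the planar equation with the Coulomb kernel, that is, $N=2$, $\alpha=1$ and $p=2$. The range $q>10/3$ of \cite{MMV} is extended to $q>8/3$, $q\neq10/3$, which contains the planar exchange exponent $q=2+2/N=3$. For $N=3$ and $\alpha=p=2$ we obtain the interval $12/5<q<18/7$. When $p(N-2)>N+\alpha$, all the new exponents are Sobolev supercritical.

\subsection{Clusters of shells.}
For a given radial potential $V>0$ and small $\eps$, the equation
\begin{equation}\label{frozen}
-\eps^2\Delta u+Vu^{p-1}=u^{q-1}
\end{equation}
has solutions that oscillate about $V^{1/(q-p)}$ on the scale $\eps$. Solutions of this kind can be built by solving Neumann problems on consecutive intervals and optimizing the endpoints. This version of Nehari's method is due to Nakashima and Tanaka \cite{NT} and del Pino, Felmer and Tanaka \cite{dPFT}. Clusters of about $1/\eps$ oscillations in a given smooth potential were studied by Felmer, Mart\'inez and Tanaka \cite{FMT,FM}.

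Here $V$ is unknown: it must be a multiple of $I_\alpha\ast u^p$. For general $\alpha$ the radial equation is not an ordinary differential equation, and for $\alpha\le1$ the potentials of bounded densities need not be Lipschitz. We maximize the action over the endpoints \emph{and} over $V$ in a sphere of $\dot H^{\alpha/2}$, charging a fixed price for each shell. As $\eps\to0$ this problem tends to an averaged one in the sense of Whitham \cite{W}. The averaged problem has a threshold in the quantity $r^{N-1}V^\kappa$ known from concentration on spheres \cite{AMN}, and this threshold makes it compact for the exponents of theorem~\ref{t-gap} (section~\ref{s-averaged}). We need neither uniqueness nor nondegeneracy of its maximizers.

This gives a solution with one cluster of shells, provided that the potential of the cluster confines the tail of $u$ (sections~\ref{s-cells} and~\ref{s-one}). Under \eqref{towercase} we do not have such a confinement. We then surround the cluster by a much larger one, that one by a third, and so on (section~\ref{s-tower}).

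\subsection{Open questions.}
Theorem~\ref{t-range} does not decide the exponent $q=\qR$ when $\alpha>1$, where the averaged problem loses compactness. Nor does it treat $q<2$, where our proof of the monotonicity of the period fails; such exponents occur in the gap only if $p<1+\alpha/N$. The questions of \cite{MMV} on symmetry and uniqueness of groundstates are not addressed here.

\section{Exponents and the autonomous equation}

From now on the assumptions of theorem~\ref{t-gap} are in force. In particular $q>p$, since $\qH>p$ and $q_*>p$. Radial functions are identified with functions of $r=\abs{x}$, and $\mathrm d\mu=r^{N-1}\dif r$.

\subsection{Relations between the exponents}
We set
$$s=\frac{N-\alpha}2,\quad m=\frac q{q-p},\quad \nu=\frac{q-2}{2(q-p)},\quad\kappa=m-\nu,\quad\sigma=\frac{N-1}\kappa,\quad e_*=\frac2{(1-\alpha)_+}\in(2,\infty].$$
Note that $0\le\nu<m/2<\kappa$.

\begin{lemma}\label{l-signs}
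The numbers $N-sm$, $s-\sigma$ and $m-2-\alpha\nu$ are all positive or all negative. If $N\ge2$, there is $e\in(\max\{2,m\},e_*)$ such that $(e-m)\abs{s-\sigma}>\abs{N-sm}$.
\end{lemma}

\begin{proof}
The first number has the sign of $q-\qH$, the third that of $\qC-q$, and for $N\ge2$ the second has the sign of $\qR-q$. They are related by
$$\bigl(2-(1-\alpha)m\bigr)(s-\sigma)=(1-\alpha)(N-sm)+\sigma(m-2-\alpha\nu).$$
If $\alpha>1$, the first two have the same sign by assumption, and then so does the third. If $\alpha\le1$, the first and the third have the same sign. We then have $(1-\alpha)m<2$, because either $m<N/s$ or $m-2<\alpha\nu$, and the identity gives the sign of $s-\sigma$. For $\alpha<1$ and $N\ge2$ it also gives $(e_*-m)\abs{s-\sigma}>\abs{N-sm}$. For $\alpha\ge1$ any large $e$ will do.
\end{proof}

\begin{lemma}\label{l-beta}
If \eqref{towercase} fails, that is, if $sm>N$ or $2s\nu\le1$, there is $\beta>0$ such that
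\begin{equation}\label{beta}
\beta p>N-s,\qquad\beta(q-p)\ge2s,\qquad\text{and either }\ \beta\le N-2\ \text{ or }\ \beta(p-2)\le2-2s.
\end{equation}
\end{lemma}

\begin{proof}
If $sm>N$, then $s\kappa<N-1$ by lemma~\ref{l-signs}. Thus $\kappa/m<(N-1)/N$, which means $(N-2)(q+2)>4(N-1)$. With $\beta=N-2$ we get $\beta(q-p)=\beta(q+2)/(2\kappa)>2s$ and $\beta p>2s(m-1)>N-s$.

Let $sm<N$ and $2s\nu\le1$. If $p\le2$, every large $\beta$ works. If $p>2$, take $\beta=(2-2s)/(p-2)$. The condition $2s\nu\le1$ says that $\beta\ge2/(q-2)$. Hence $\beta(q-p)\ge1/\nu\ge2s$ and $\beta p\ge(m-1)/\nu>\alpha+1/\nu\ge N$.
\end{proof}

\subsection{The period and the action}
Let $f(w)=w^{q-1}-w^{p-1}$ and let $w_a$ solve $w''+f(w)=0$ with $w(0)=a$, $w'(0)=0$. For $1<a<a_*:=(q/p)^{1/(q-p)}$ it is positive and periodic, with half period $\ell(a)$. As $a\to1$, $\ell(a)$ tends to $\ell_0=\pi/\sqrt{q-p}$. As $a\to a_*$, it tends to the time $\ell_*$ at which $w_{a_*}$ reaches zero, which is finite only if $p<2$.

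\begin{lemma}\label{l-period}
We have $\ell'>0$ on $(1,a_*)$. Moreover, $\phi=\partial_aw_a|_{a=a_*}$ satisfies $\phi(t)<0$ and $\phi'(t)<0$ when $t<\ell_*$ is close to $\ell_*$.
\end{lemma}

\begin{proof}
The first part is an instance of Schaaf's criterion \cite{S,CW}; we give the argument. Let $F=\int_1^wf$ and let $W(z)$ be the increasing solution of $F(W)=z^2/2$. Then $\ell=\int_{-\pi/2}^{\pi/2}W'(z\sin\theta)\dif\theta$ when $a=W(z)$, and $W''=\psi\circ W$ with $\psi=(f^2-2Ff')/f^3$. So it suffices to show that $\psi$ is strictly increasing. With $P=3f'^2-ff''$ and $Q=5f''^2-3f'f'''$,
$$f^4\psi'=2FP-3f^2f',\qquad\bigl(2F-3f^2f'/P\bigr)'=f^3Q/P^2.$$
Write $k=q-1\ge1$, $l=p-1$, $d=k-l$ and $X=w^d=(1+t)l/k$, so that $f'$ has the sign of $t$. Then
\begin{align*}
w^{2-2l}P&=(kX-l)\bigl((2k+1)X-2l-1\bigr)+d^2X\ge\Bigl(d^2-\bigl(\sqrt{2kl+k}-\sqrt{2kl+l}\,\bigr)^2\Bigr)X>0,\\
l^{-2}w^{4-2l}Q&=5d^2+d(7k-3l-1)t+(k-1)(2k+1)t^2.
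\end{align*}
Therefore $\psi'>0$ where $f'\le0$. On the interval where $f'>0$ we have $Q>0$, so $2F-3f^2f'/P$ has a strict minimum, equal to $0$, at $w=1$. Thus $\psi'>0$ for $w\ne1$.

For the second part let $w=w_{a_*}$. The Wronskian $\phi'w'-\phi w''$ equals $f(a_*)>0$, so $(\phi/w')'=f(a_*)/w'^2$. As $t\to\ell_*$ we have $w'^2\sim2w^p/p$ and $w''\sim w^{p-1}$. It follows that $\phi/w'\to+\infty$ and $\phi w''\to-f(a_*)\frac p{3p-2}$. Since $p>1$, $\phi'w'$ has a positive limit.
\end{proof}

Let $a(\ell)$ be the inverse of $\ell(a)$, with $a(\ell)=1$ for $\ell\le\ell_0$ and $a(\ell)=a_*$ for $\ell\ge\ell_*$. We extend $w_{a_*}$ by zero beyond $\ell_*$ and put, with $w=w_{a(\ell)}$,
$$h(\ell)=\int_0^\ell\frac{w'^2}2+\frac{w^p}p-\frac{w^q}q,\qquad A(\ell)=\int_0^\ell w'^2,\qquad\ell\in(0,\infty].$$
Conservation of energy gives $h'=a^p/p-a^q/q$ and $A=h-\ell h'$. So $h$ is nondecreasing and concave, and strictly concave on $(\ell_0,\ell_*)$. On this interval $A$ increases from $0$ to $h_\infty:=h(\infty)<\infty$. For $j>0$ let
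$$g(j)=\sup_{\ell>0}\frac{h(\ell)-j}\ell.$$
This function is bounded, Lipschitz and nonincreasing, and it vanishes for $j\ge h_\infty$. For $j<h_\infty$ the supremum is attained only where $A(\ell)=j$, and $g'(j)=-1/\ell$.

\section{The averaged problem}\label{s-averaged}

Let $H$ be the Hilbert space of radial functions in $\dot H^{\alpha/2}(\R^N)$, normalized by $\langle V,I_\alpha\ast\rho\rangle=\int V\rho\dif\mu$. For $V\in H$ and a density of shells $n\ge0$ with $\abs n:=\int_0^\infty n\dif r<\infty$, we define
$$\cF(V,n)=\int_{\{V>0,\,n>0\}}V^\kappa\,h(V^\nu/n)\,n\dif\mu.$$
Given a price $J>0$, pointwise maximization yields
$$\mathcal L(V):=\sup_n\bigl(\cF(V,n)-J\abs n\bigr)=\int_{\{V>0\}}V^mg(j_V)\dif\mu,\qquad j_V=\frac J{r^{N-1}V^\kappa}.$$
One optimal density, $n_V$, equals $V^\nu/A^{-1}(j_V)$ on $\Omega=\{V>0,\ j_V<h_\infty\}$ and zero elsewhere. Every optimal density vanishes where $j_V>h_\infty$. We fix $J$ so small that
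$$\fm:=\sup_{\norm V\le1}\mathcal L(V)>0,$$
and denote by $\cM$ the set of maximizers. They have norm one, since $\mathcal L(tV)\ge t^m\mathcal L(V)$ for $t\ge1$.

\begin{proposition}[Maximizers of the averaged problem]\label{p-averaged}
The supremum $\fm$ is finite and attained. There are $C_1,R>0$ and $r_0$, with $r_0>0$ if $N\ge2$ and $r_0=0$ if $N=1$, such that each $V\in\cM$ has the form $V=I_\alpha\ast\rho$ with $0\le\rho\le C_1\chi_{[2r_0,R/2]}$, satisfies $V\le C_1$, and
\begin{equation}\label{outside}
j_V\ge2h_\infty\quad\text{outside }[2r_0,R/2].
\end{equation}
\end{proposition}

\begin{proof}
Put $Y=r^sV$. In this proof Lebesgue norms and convolutions refer to the variable $\log r$. The relation $V=I_\alpha\ast\rho$ becomes $Y=k\ast(r^{N-s}\rho)$, where the kernel $k(t)$ is $O(e^{-s\abs t})$ at infinity. Near $t=0$ it is $O(\abs t^{\alpha-1})$, logarithmic or bounded, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$ \cite[lemma 6.3]{MMV}. Thus $k\in L^a$ for $1\le a<e_*/2$. By Young's inequality and duality,
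\begin{equation}\label{emb}
\norm Y_{L^t}\le C\norm V\qquad\text{for }2\le t<e_*.
\end{equation}
Let $\delta=N-sm$, so that $r^NV^m=r^\delta Y^m$. On $\Omega$ we have $Y\ge cr^{s-\sigma}$.

\smallskip\emph{Existence.} Let $N\ge2$ and take $e$ from lemma~\ref{l-signs}. The exponents $\delta$ and $\delta'=\delta-(e-m)(s-\sigma)$ have opposite signs, and
\begin{equation}\label{threshold}
r^\delta\le Cr^{\delta'}Y^{e-m},\qquad\text{hence}\qquad r^\delta\le C\min\{r^\delta,r^{\delta'}\}(1+Y^{e-m})\qquad\text{on }\Omega.
\end{equation}
By \eqref{emb} with $t>e$, the integrands of $\mathcal L$ are uniformly integrable and tight on the unit ball of $H$. Rellich's theorem then gives a maximizer.

Let $N=1$. Replacing $V$ by the symmetric decreasing rearrangement of $V_+$ preserves $\mathcal L$ and strictly decreases the norm, unless $V$ is unchanged \cite[theorem A.1]{FS}. So only nonnegative nonincreasing $V$ need be considered. For these \eqref{emb} gives $Y\le C$. Hence $\Omega\subset(0,C)$ and $V^m\le Cr^{-sm}$, where $sm<1$. A maximizer exists by dominated convergence.

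\smallskip\emph{The Euler--Lagrange equation.} Let $V\in\cM$, let $\varphi$ be a radial test function, and put $V_t=(V+t\varphi)/\norm{V+t\varphi}$. Restrict the integral defining $\mathcal L(V_t)$ to the set $\Omega$ of $V$. The resulting function of $t$ is maximal and differentiable at $t=0$. Therefore $V=I_\alpha\ast\rho$, where
$$\rho=\frac{\varrho}{\int V\varrho\dif\mu},\qquad\varrho=V^{m-1}\bigl(mg(j_V)-\kappa j_Vg'(j_V)\bigr)\chi_\Omega.$$
As $\int V\varrho\dif\mu\ge m\fm$, we have $0\le\rho\le CV^{m-1}\chi_\Omega$ and
\begin{equation}\label{boot}
0<Y\le C\,k\ast(r^\delta Y^{m-1}\chi_\Omega).
\end{equation}
Here and below the constants do not depend on $V\in\cM$.

\smallskip\emph{Bounds.} Let $N\ge2$ and fix $a\in(e/2,e_*/2)$. By \eqref{threshold}, \eqref{boot} and Young's inequality, a bound for $Y$ in $L^t$ with $t\ge e$ gives a bound in $L^{t'}$ with $\frac1{t'}\le(\frac1t-\frac2e+\frac1a)_+$. After finitely many steps, $Y\le C$.

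Now let $N\ge1$, and put $\xi=r$ if $\delta>0$ and $\xi=1/r$ if $\delta<0$. Since $cr^{s-\sigma}\le Y\le C$ on $\Omega$, the variable $\xi$ is bounded on $\Omega$. If $Y\le C\xi^d$ with $0\le d\le s$, then \eqref{boot} gives $Y\le C\xi^{\min\{d',s\}}$ for every positive $d'\ne s$ with $d'\le\abs\delta+d(m-1)$. The gain $\abs\delta+d(m-2)$ is bounded below by a positive constant on $[0,s]$: it equals $\alpha$ at $d=s$ if $\delta>0$, and $m>2$ if $\delta<0$. Hence $Y\le C\xi^s$.

If $\delta>0$, this shows that $V$ and $\Omega$ are bounded; also $\sigma<s$. If $\delta<0$, then $V\le Cr^{-2s}$ and $\Omega$ stays away from the origin. In this case $\kappa>m/2>N/(2s)$, so $\sigma<2s$ and $\Omega$ is again bounded. In both cases $\rho$ is bounded and has bounded support. Thus $V\le C(1+r)^{-2s}$, and \eqref{outside} follows from $\sigma<2s$.
\end{proof}

We fix $\ell_1\in(\ell_0,\ell_*)$ so close to $\ell_0$ that
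\begin{equation}\label{ell1}
j_V\ge2A(\ell_1)\quad\text{on }[r_0,R]\text{ for every }V\in\cM.
\end{equation}

\section{Cells and chains}\label{s-cells}

\subsection{The Neumann problem on a cell}
A \emph{cell} is an interval with one endpoint $x$ called its peak and the other, $y$, called its valley. Its \emph{length} relative to $V$ is $\ell=V(x)^\nu\abs{y-x}/\eps$. We write $G(r,u)=V(r)u^p/p-u^q/q$.

In the next lemma $V$ ranges over an equicontinuous family on a compact interval $[r_-,r_+]\subset[0,\infty)$, bounded above and below by positive constants. The cells lie in this interval, their lengths are bounded below by a number larger than $\ell_0$, and for $N\ge2$ their peaks stay away from the origin. We also admit $y=\infty$ with $x\le r_+-1$, provided that $\beta$ satisfies \eqref{beta} and
\begin{equation}\label{Vtail}
c(1+r)^{-2s}\le V\le C\,I_\alpha\ast(1+r)^{-\beta p}.
\end{equation}

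\begin{lemma}[Cell solutions]\label{l-cell}
For small $\eps$, one can assign to each cell a solution $u\ge0$ of \eqref{frozen}, with $u'=0$ at the finite endpoints and with finite action $\cC=\int(\frac{\eps^2}2u'^2+G(r,u))\dif\mu$, so that the following hold uniformly as $\eps\to0$.
\begin{enumerate}[(i)]
\item $u^{q-p}\le C_0V$, where $C_0$ depends only on $p$ and $q$. Moreover $u^{q-p}>V$ at the peak and $u^{q-p}<V$ at a finite valley.
\item $u=o(1)$ at any fixed positive distance from the peak, and $u=o(1)r^{-\beta}$ for $r\ge r_+$.
\item $\cC=\eps x^{N-1}V(x)^\kappa\bigl(h(\ell)+o(1)\bigr)$.
\item $u$ and $\cC$ depend continuously on $x$, $y$ and $V$. The derivative of $\cC$ with respect to a finite right or left endpoint $r$ is $\pm r^{N-1}G(r,u(r))$, and its derivative along a variation $\dot V$ of the potential is $\frac1p\int\dot Vu^p\dif\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
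Write $r=x\pm\eps V(x)^{-\nu}t$ and $u=V(x)^{1/(q-p)}w(t)$. Up to the factor $\eps x^{N-1}V(x)^\kappa$, the action is
$$\int_0^\ell\Bigl(\frac{w'^2}2+b\,\frac{w^p}p-\frac{w^q}q\Bigr)\varpi\dif t,$$
where $b,\varpi\to1$ uniformly on bounded sets. Let $w_a^\eps$ solve its Euler--Lagrange equation with $w(0)=a$, $w'(0)=0$. On compact intervals where $w_a>0$, $w_a^\eps$ and $\partial_aw_a^\eps$ converge in $C^1$ to $w_a$ and $\partial_aw_a$.

Let $\gamma=\frac{p-1}{2(q-1)}$. By lemma~\ref{l-period} there are $T<\ell_*$ and a compact interval $\mathcal A$ around $a_*$ such that for $a\in\mathcal A$,
$$w_a>0\text{ on }[0,T],\qquad w_a(T)^{q-p}<\gamma/3,\qquad\partial_aw_a(T)<0,\qquad\partial_aw_a'(T)<0.$$
Fix $T<\ell_2<\ell_3<\ell_*$ with $a(\ell_2)$ interior to $\mathcal A$. These choices depend only on $p$ and $q$.

\smallskip\emph{Short cells: $\ell\le\ell_3$.} Since $\ell'>0$, the point $a(\ell)$ is a simple zero of $a\mapsto w_a'(\ell)$. So $a\mapsto(w^\eps_a)'(\ell)$ has exactly one zero in a fixed neighbourhood of $a(\ell)$, and this zero is $a(\ell)+o(1)$. This defines $u$. The assertions follow from the implicit function theorem and the first variation formula.

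\smallskip\emph{Long cells: $\ell\ge\ell_2$.} Parametrize the functions $w_a^\eps$, $a\in\mathcal A$, by $\xi=w_a^\eps(T)$. The derivative in $\xi$ of their action on $[0,T]$ is $\varpi(T)(w^\eps_a)'(T)$, so this action is uniformly convex in $\xi$.

On $[T,\ell]$ we truncate the nonlinearity as in \cite{dPF}, replacing $w^{q-1}$ by $\min\{w^{q-p},\gamma b\}w^{p-1}$. The potential term of the action then has second derivative at least $\frac{p-1}2bw^{p-2}$. The truncated action therefore has a unique minimizer with $w(T)=\xi$. This minimizer is nonnegative and nonincreasing, and the minimum is convex in $\xi$. We minimize the sum of the two actions over $\xi$.

If $\eps\to0$ and $\ell\to\bar\ell\le\infty$, this sum converges to its analogue with $b=\varpi=1$ and length $\bar\ell$. Indeed, on $[T,\ell]$ the lower bound holds because the integrand is nonnegative. For the upper bound we extend the limiting minimizer by a constant, or cut it off if $\bar\ell=\infty$. The limit is strictly convex and has an interior critical point, given by $w_{a(\bar\ell)}$. Hence our minimum is interior, the two pieces join in a $C^1$ manner, $w(0)\to a(\bar\ell)$, and the minimum tends to $h(\bar\ell)$.

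In particular $\int Vu^p\dif\mu\le C\eps$, and by monotonicity $u=o(1)$ away from the peak. If $y=\infty$, then $u$ tends to zero at infinity, and $\eps^2\Delta u\ge cr^{-2s}u^{p-1}$ for $r\ge r_+$. By the last condition in \eqref{beta}, any fixed positive multiple of $r^{-\beta}$ satisfies the opposite inequality for small $\eps$. The maximum principle gives (ii). The truncation is inactive: near the peak because $\xi^{q-p}<\gamma/2$, and elsewhere by (ii) and $\beta(q-p)\ge2s$. This proves (i) and (iii).

By strict convexity the solution does not change if $T$ is moved slightly, so in proving (iv) we may keep the matching radius fixed. The minimizer is unique and therefore depends continuously on the data. The derivatives are obtained by using each of two nearby minimizers as a competitor for the other, extended by a constant when the valley moves. On an infinite cell the integrals are dominated by means of (ii), \eqref{Vtail} and $\beta p>N-s$. Finally, for $\ell_2\le\ell\le\ell_3$ the two constructions agree, by the uniqueness for short cells.
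\end{proof}

\subsection{Chains}
A \emph{chain} $X$ is a list of nodes $x_0<x_1<\dots<x_{2k}$, $k\ge1$. The odd nodes are peaks, the even ones are valleys, and consecutive nodes bound a cell. Let $\cS(V,X)$ be the sum of the actions of the cells, and let $u$ be the function made of the cell solutions.

\begin{lemma}[Gluing]\label{l-glue}
If $\cS(V,X)$ is stationary with respect to $x_1,\dots,x_{2k-1}$, then $u$ is a classical solution of \eqref{frozen} on $(x_0,x_{2k})$.
\end{lemma}

\begin{proof}
By lemma~\ref{l-cell}, the two one-sided values of $u$ at a node $r$ give the same value of $G(r,\cdot)$ and lie on the same side of $V(r)^{1/(q-p)}$. On either side $G(r,\cdot)$ is strictly monotone, so the values coincide. Both one-sided derivatives vanish.
\end{proof}

We associate with a chain the measure and the sum
$$n_X=2\eps\sum_{\text{peaks}}\delta_x,\qquad\cF_\eps(V,X)=\eps\sum_{\text{cells}}x^{N-1}V(x)^\kappa h(\ell).$$
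There are $O(1/\eps)$ cells, so $\cS=\cF_\eps+o(1)$.

\begin{lemma}[Averaging]\label{l-average}
Let $\eps\to0$.
\begin{enumerate}[(i)]
\item Suppose that the chains $X_\eps$ have their peaks in a compact interval on which $V_\eps$ converges uniformly to a continuous $V>0$, and that all lengths are at least $\ell_1$. Then along a subsequence $n_{X_\eps}$ converges weakly to a bounded density $n$, and $\limsup\cF_\eps(V_\eps,X_\eps)\le\cF(V,n)$.
\item If $V\in\cM$, there are chains $X_\eps$ with peaks in $[r_0,R]$ and lengths at least $\ell_1$ such that $n_{X_\eps}\rightharpoonup n_V$ and $\cF_\eps(V,X_\eps)\to\cF(V,n_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the interval into small pieces, on each of which $r^{N-1}$ and $V$ are almost constant. If a piece of size $d$ contains $k$ cells, concavity bounds the sum of $h(\ell)$ over them by $k\,h(d\sup V_\eps^\nu/(k\eps))$. Only boundedly many cells lie in no piece. We let $\eps\to0$ and then refine the partition to obtain (i). For (ii), note that $n_V\le V^\nu/\ell'$ for some $\ell'>\ell_1$, by \eqref{ell1}. Approximate $n_V$ in $L^1(r_0,R)$ by positive step functions $n<V^\nu/\ell_1$, and place nodes with spacing $\eps/n$.
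\end{proof}

In the next lemma and in section~\ref{s-one}, a chain is \emph{admissible} if $x_0=0$, $x_{2k}=\infty$, its peaks lie in $[r_0,R]$, and all its lengths are at least $\ell_1$.

\begin{lemma}[The constraints are not active]\label{l-inactive}
Let $\eps\to0$ and let $V_\eps\to V\in\cM$ uniformly, with \eqref{Vtail}. Let $X_\eps$ maximize $\cS(V_\eps,X)-J\abs{n_X}$ among admissible chains. Then for small $\eps$ all peaks lie in $[2r_0,R/2]$ and all lengths exceed $\ell_1$.
\end{lemma}

\begin{proof}
By lemma~\ref{l-average}\,(ii) the number of peaks tends to infinity. A cell contributes
\begin{equation}\label{contribution}
\eps x^{N-1}V(x)^\kappa\bigl(h(\ell)-j_V(x)+o(1)\bigr).
\end{equation}
If the first or the last peak lies outside $[2r_0,R/2]$, we delete it together with the valley that separates it from the other peaks. Two cells disappear and one becomes longer. By \eqref{outside} this gains at least $c\eps$, which is impossible.

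Suppose that along a subsequence some cell has length tending to $\ell_1$, and that the next cell to the right has length tending to $\ell'\in(\ell_1,\infty]$. Move their common node so that the limiting lengths become $\ell_1+d$ and $\ell'-d$, with $d>0$ small. No other cell is affected. Since $h$ is concave, and strictly so near $\ell_1$, this gains at least $c\eps$. Hence the next length also tends to $\ell_1$.

The last cell is infinite, so for any fixed $k$ we find in this way $2k$ consecutive cells with lengths tending to $\ell_1$. Replace them by $2k-2$ cells of equal size, with limiting length $\ell'=k\ell_1/(k-1)$. By concavity,
$$(2k-2)h(\ell')-2kh(\ell_1)+2j_V\ge2\bigl(j_V-A(\ell')\bigr),$$
which is positive for large $k$ by \eqref{ell1}. This again contradicts maximality.
\end{proof}

\begin{remark}\label{r-stable}
The three modifications rest on strict inequalities that are uniform over $\cM$. They remain profitable if the weight, the length and the price in \eqref{contribution} are multiplied by factors that are close enough to $1$ and equicontinuous in $x$.
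\end{remark}

\section{Solutions with one cluster}\label{s-one}

\begin{proposition}\label{p-one}
Assume that \eqref{towercase} fails. For small $\eps$ there are $\lambda_\eps>0$ and a nonnegative radial finite energy solution of
\begin{equation}\label{eqeps}
-\eps^2\Delta u+\lambda_\eps(I_\alpha\ast u^p)u^{p-1}=u^{q-1}\quad\text{in }\R^N,
\end{equation}
such that $\lambda_\eps$ and $\max u$ stay between two positive constants as $\eps\to0$.
\end{proposition}

\begin{proof}
Take $\beta$ from lemma~\ref{l-beta} and let $\zeta=(1+r)^{-\beta p}$, which has finite Coulomb energy. Define
$$\mathcal K=\{V=I_\alpha\ast\rho\;:\;\rho\text{ radial},\ 0\le\rho\le M\zeta,\ \norm V=1\},$$
with $M$ so large that $\cM\subset\mathcal K$; another lower bound for $M$ is imposed below. Weak-$*$ convergence of such densities implies convergence of their potentials uniformly and in $H$, so $\mathcal K$ is compact in both senses. The normalization forces $\rho$ to have a definite mass in a fixed ball. Hence \eqref{Vtail} holds on $\mathcal K$.

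For small $\eps$, let $(V,X)$ maximize $\cS(V,X)-J\abs{n_X}$ over the compact set of pairs with $V\in\mathcal K$ and $X$ admissible. By lemma~\ref{l-average}, the maximum tends to $\fm$ and every limit point of $V$ belongs to $\cM$. By lemma~\ref{l-inactive}, $X$ remains admissible under small changes of its nodes and of $V$. Lemma~\ref{l-glue} shows that $u$ solves \eqref{frozen} on $(0,\infty)$. Near the origin $u$ is a bounded radial weak solution, so $u\in C^2(\R^N)$.

It remains to identify $V$. Testing the equation with $u$ and using lemma~\ref{l-cell}\,(i), we get
$$\frac\fm2\le\cS(V,X)\le\int u^q\dif\mu\le C_0\int Vu^p\dif\mu.$$
Thus $\lambda_\eps:=(\int Vu^p\dif\mu)^{-1}\le2C_0/\fm$. For small $\eps$ we have $V\le2C_1$, so lemma~\ref{l-cell} gives $u^p\le C_2\zeta$ with $C_2$ independent of $M$. We require $M\ge2C_0C_2/\fm$.

The potential $W=\lambda_\eps I_\alpha\ast u^p$ then has density at most $M\zeta$, and $\langle V,W\rangle=1$. For $t\ge0$ we have $\norm{V+tW}\ge1+t$, and therefore $(V+tW)/\norm{V+tW}\in\mathcal K$. The derivative of this curve at $t=0$ is $W-V$. By maximality and lemma~\ref{l-cell}\,(iv),
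$$0\ge\lambda_\eps\int(W-V)u^p\dif\mu=\langle W,W-V\rangle=\norm{W-V}^2.$$
So $V=W$, which is \eqref{eqeps}. The remaining assertions follow from $u^p\le C_2\zeta$ and lemma~\ref{l-cell}\,(i).
\end{proof}

\section{Solutions with infinitely many clusters and proof of the theorems}\label{s-tower}

\begin{proposition}\label{p-tower}
If \eqref{towercase} holds, the conclusion of proposition~\ref{p-one} remains true. Moreover, $u$ has local maxima at infinitely many radii and $\int u^p\dif\mu=\infty$.
\end{proposition}

Normalizing the potential of each cluster separately would produce a different Lagrange multiplier for each of them. Instead we minimize over one scaling parameter for each cluster and maximize over everything else.

\subsection{Scalings}
We now have $sm<N$ and $2s\nu>1$, whence $N\ge2$. By lemma~\ref{l-signs}, the numbers
$$\varsigma=\frac\alpha{m-2},\qquad b_1=\frac m\nu-N,\qquad b_2=\frac2\nu-2s$$
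satisfy $s<\varsigma<1/\nu<2s$ and $b_1>b_2>0$. For $\tau\in\R$ put
$$\tau\cdot V=e^{-\tau/\nu}V(e^{-\tau}\cdot),\qquad\tau\cdot n=e^{-\tau}n(e^{-\tau}\cdot).$$
This multiplies $\cF$ by $e^{-b_1\tau}$ and $\norm V^2$ by $e^{-b_2\tau}$, and preserves $\abs n$. If a chain is dilated by $e^\tau$ at the same time, its lengths are preserved and the actions of its cells are multiplied by $e^{-b_1\tau}$.

Call $(V,n)$ \emph{optimal} if $\norm V=1$ and $\cF(V,n)-J\abs n=\fm$. Comparing an optimal pair with $(t^{-s}V(\cdot/t),t^{-s\nu}n(\cdot/t))$ gives $(N-sm)\cF=(1-s\nu)J\abs n$. The two coefficients differ by $\kappa(s-\sigma)\ne0$, so $\cF$ has the same value $F_*$ on all optimal pairs. We set $\lambda=b_1F_*/b_2$. Then
\begin{equation}\label{model}
\tau\mapsto e^{-b_1\tau}F_*-\lambda e^{-b_2\tau}
\end{equation}
has its only minimum at $\tau=0$, with second derivative $b_1(b_1-b_2)F_*>0$.

\subsection{The max--min problem}
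Let $L=R/r_0$, and fix $K$ with $[r_0,R]\subset[e^{-K},e^K]$. We use a large constant $M$ depending only on the data fixed so far, a ratio $\Lambda$, a small number $\eta$, and levels $i=0,\dots,I$. The letter $\omega$ denotes quantities that can be made arbitrarily small by choosing first $\Lambda$ large, then $\eta$ small, and then $\eps$ small. Constants $C$ do not depend on these three parameters. All estimates are uniform in $i$ and $I$.

\emph{Level $i$ units} measure $r$, $V$, $\rho$ and $u^{q-p}$ in multiples of $\Lambda^i$, $\Lambda^{-i\varsigma}$, $\Lambda^{-i(\varsigma+\alpha)}$ and $\Lambda^{-i\varsigma}$. In these units $u^p$ scales like $\rho$, and $\eps$ becomes $\eps_i=\eps\Lambda^{i(\nu\varsigma-1)}\le\eps$. Both the action and $\norm V^2$ are measured in multiples of $E_i=\Lambda^{-2i(\varsigma-s)}$. Put
$$Z_i=\Lambda^i[\tfrac1{2L},2L],\qquad D_i=\Lambda^i[\Lambda^{-1/2},\Lambda^{1/2}),$$
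except that $D_0$ is extended to the origin. Let $\zeta$ equal $M$ on $Z_i$ and $\eta$ on $D_i\setminus Z_i$, in level $i$ units, and let it vanish beyond $D_I$.

A \emph{configuration} consists of a radial density $0\le\rho\le\zeta$ and a chain $X$ from $0$ to $\Lambda^{I+1/2}$, subject to the following conditions. The peaks lie in the intervals $\Lambda^i[1/L,L]$, with at least one in each. A cell has the level of its peak. In level $i$ units, let $X_i$ be the chain of cells of level $i$, let $n_i=n_{X_i}$, and let $V_i=I_\alpha\ast(\rho\chi_{Z_i})$. We require that $e^{-b_2K}\le\norm{V_i}^2\le e^{b_2K}$, and that the cells of $X_i$ have length at least $\ell_1$ relative to $V_i$. The potentials $V_i$ thus range over a compact family that does not depend on $\Lambda$, $\eta$ or $\eps$.

Fix $\vartheta\in C_c^\infty(0,\infty)$ equal to $1$ on $[e^{-K}/(2L),2Le^K]$. For $\tau=(\tau_i)\in\R^{I+1}$, let $\Theta_\tau$ be the time one map of the vector field $\sum_i\tau_i\vartheta(\Lambda^{-i}r)r\partial_r$. For large $\Lambda$ these maps form a group and preserve each $D_i$. Define $\tau\cdot X=\Theta_\tau(X)$ and
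$$(\tau\cdot\rho)(\Theta_\tau(r))=(\Theta_\tau(r)/r)^{-\alpha-1/\nu}\rho(r).$$
For $\abs{\tau_i}\le K$ this replaces $V_i$ by $\tau_i\cdot V_i$. With $V^\tau=I_\alpha\ast(\tau\cdot\rho)$, we set
$$\Psi(\tau)=\cS(V^\tau,\tau\cdot X)-\lambda\norm{V^\tau}^2,$$
$$\Phi(\rho,X)=\min_{\tau\in[-K,K]^{I+1}}\Psi(\tau)-\sum_iE_i\Bigl(J\abs{n_i}+\Bigl(\int\log r\dif n_i\Bigr)^2\Bigr).$$
The last term only selects a point on each orbit of the group.

The interaction between levels is measured by $\pi_{ij}=\Lambda^{-s\abs{i-j}}(E_j/E_i)^{1/2}$. Since $s<\varsigma<2s$,
\begin{equation}\label{pi}
E_i\pi_{ij}=E_j\pi_{ji},\qquad\sum_{j\ne i}\pi_{ij}=\omega.
\end{equation}
Let $j\ne i$ and let $\eta$ be small. In level $i$ units, the part of $\tau\cdot\zeta$ in $D_j$ has potential at most $C\pi_{ij}$ on $\Theta_\tau(Z_i)$, and its mutual energy with the part in $D_i$ is at most $C\pi_{ij}$. The part in $D_i\setminus\Theta_\tau(Z_i)$ contributes $\omega$ to both. Consequently $V^\tau=(1+\omega)\,\tau_i\cdot V_i$ on $\Theta_\tau(Z_i)$. For fixed $\Lambda$, lemma~\ref{l-cell} therefore applies to all levels in their own units. It shows that the cell solutions satisfy $u^p\le C\,\tau\cdot\zeta$ for small $\eps$. The function $\Phi$ is thus well defined and continuous on the compact set of configurations.

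\subsection{Proof of proposition~\ref{p-tower}}
Let $(\rho,X)$ maximize $\Phi$.

\begin{claim}\label{c-local}
For every $i$ there are an optimal pair $(V,n)$ and a number $\bar\tau$ with $e^{\bar\tau}\in[2r_0,R/2]$ such that $\bar\tau\cdot V_i=V+\omega$ uniformly and in $H$, $e^{-b_1\bar\tau}\cF_{\eps_i}(V_i,X_i)=F_*+\omega$, and $\int\log r\dif n_i=\omega$. Every minimizer $\tau$ of $\Psi$ satisfies $\tau_i=\bar\tau+\omega$.
\end{claim}

\begin{proofclaim}
Define $\Psi^i$ like $\Psi$, but omit the charge in $D_i$, the cells of level $i$, and the cells adjacent to them. Then $\Psi^i$ does not depend on $\tau_i$, on $\rho|_{D_i}$ or on the nodes of $X_i$. We have
\begin{equation}\label{decouple}
\Psi(\tau)=\Psi^i(\tau)+E_i\bigl(e^{-b_1\tau_i}\cF_{\eps_i}(V_i,X_i)-\lambda e^{-b_2\tau_i}\norm{V_i}^2+\omega\bigr).
\end{equation}
Indeed, the cells of level $i$ are described by lemma~\ref{l-cell}\,(iii), and the two adjacent cells have action at most $C(\Lambda)\eps E_i$. By lemma~\ref{l-cell}\,(iv) and the bound on $u^p$, the charge in $D_i$ changes the total action of the other cells by at most $CE_i\sum_{j\ne i}\pi_{ij}$. The cross terms in $\norm{V^\tau}^2$ are bounded in the same way.

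Take $V\in\cM$ and rescale $(V,n_V)$ by the $\tau$-scaling so that $\int n\log r\dif r=0$. Replace $\rho|_{Z_i}$ by the corresponding density, which is allowed for large $M$. Replace $X_i$ by the corresponding chain from lemma~\ref{l-average}\,(ii), with its end nodes at the ends of $D_i$. This is again a configuration. Maximality, \eqref{decouple} and \eqref{model} give
$$\min_{\abs t\le K}\bigl(e^{-b_1t}\cF_{\eps_i}(V_i,X_i)-\lambda e^{-b_2t}\norm{V_i}^2\bigr)-J\abs{n_i}-\Bigl(\int\log r\dif n_i\Bigr)^2\ge\fm-\lambda-\omega.$$
Evaluating at the number $t\in[-K,K]$ for which $\norm{t\cdot V_i}=1$, we find
$$e^{-b_1t}\cF_{\eps_i}(V_i,X_i)-J\abs{n_i}-\Bigl(\int\log r\dif n_i\Bigr)^2\ge\fm-\omega.$$
Consider any sequence of parameters along which $\omega\to0$. By compactness and lemma~\ref{l-average}\,(i), along a subsequence $t\to\bar\tau$ and $t\cdot(V_i,n_i)$ tends to an optimal pair $(V,n)$. The first term then tends to $F_*$ and the last one to zero. Since $n\ne0$ is supported in $[2r_0,R/2]$, the latter fact gives $e^{\bar\tau}\in[2r_0,R/2]$. The assertion on $\tau_i$ follows from \eqref{decouple} and \eqref{model}.
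\end{proofclaim}

In particular the constraints on $\norm{V_i}$ and on $\tau$ are not active.

\begin{claim}\label{c-inactive}
The constraints on the peaks and on the lengths are not active.
\end{claim}

\begin{proofclaim}
Fix $\Lambda$ and $\eta$, and suppose that a constraint is active at some level $i$ along a sequence $\eps\to0$. We apply to $X_i$ the modifications from the proof of lemma~\ref{l-inactive}. Let $\tau'$ minimize $\Psi$ for the modified configuration. Only boundedly many cells have changed, so $\tau'_i=\bar\tau+\omega$ by \eqref{decouple}.

The change of $\min\Psi$ is at least the change of $\Psi(\tau')$. The squared term in $\Phi$ changes by $\omega\eps_iE_i$ when a peak is deleted, and by $O(\eps_i^2E_i)$ when one is moved. By claim~\ref{c-local}, the contributions of the cells of level $i$ at $\tau'$ have the form described in remark~\ref{r-stable}. If the run of cells with length tending to $\ell_1$ reaches the last cell of level $i$, then the next cell has length tending to infinity, and moving their common valley is profitable. In every case $\Phi$ increases, a contradiction.
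\end{proofclaim}

\begin{claim}\label{c-unique}
The minimizer $\tau$ of $\Psi$ is unique.
\end{claim}

\begin{proofclaim}
Suppose that $\tau+\delta$ and $\tau-\delta$ are minimizers. By claim~\ref{c-local}, $\delta_i=\omega$. Consider a cell of level $i$. Pull it back from the parameter $\tau\pm\delta$ to the parameter $\tau$ by $\Theta_{\pm\delta}$, and multiply $u^{q-p}$ by $e^{\pm\delta_i/\nu}$. Its action functional becomes
$$e^{\mp b_1\delta_i}\int\Bigl((1+\theta_1^\pm)\frac{\eps^2}2u'^2+(1+\theta_2^\pm)V^\tau\frac{u^p}p-(1+\theta_3^\pm)\frac{u^q}q\Bigr)\dif\mu.$$

To estimate $\theta^\pm$, pull back the integral defining the potential as well. For a pair of points in $D_i\times D_j$, the kernel is multiplied by a smooth factor. Since the vector fields are smooth, the first and second derivatives of this factor along $\delta$ are $O(\abs{\delta_i}+\abs{\delta_j})$ and $O(\delta_i^2+\delta_j^2)$. If both points are in $\Theta_\tau(Z_i)$, the factor is exactly that of the scaling. Hence on $\Theta_\tau(Z_i)$ we have $\theta^\pm_1=\theta^\pm_3=0$ and
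\begin{equation}\label{theta}
\abs{\theta^\pm}^2+\abs{\delta_i\theta^\pm}+\abs{\theta^++\theta^-}\le\omega\delta_i^2+C\sum_{j\ne i}\pi_{ij}\delta_j^2.
\end{equation}
Only the first and last cells of level $i$ leave this set. On them the left side of \eqref{theta} is at most $C(\Lambda)\sum_j\pi_{ij}\delta_j^2$.

Let $\cC$ be the action of the cell at $\tau$, and let $\cC(\theta)$ be the perturbed integral evaluated at the pulled back solution. Let $\cC'\theta$ be the part of that integral which is linear in $\theta$, evaluated at the unperturbed solution. Then
\begin{equation}\label{second}
\cC(\theta)\ge\cC+\cC'\theta-C\,\cC\norm\theta_\infty^2,\qquad\abs{\cC'\theta}\le C\,\cC\norm\theta_\infty.
\end{equation}
For a short cell this is Taylor's formula. Indeed, $\theta$ is small on the cell, so both solutions lie on the branch given by the implicit function theorem, along which the action is smooth in $\theta$. For a long cell, Taylor's formula applies to the action on $[0,T]$ as a function of $(\xi,\theta)$. If $w$ and $\tilde w$ are the two solutions in the variables of lemma~\ref{l-cell}, put
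$$d^2=\abs{\xi-\tilde\xi}^2+\int_T^\ell\bigl(\abs{w'-\tilde w'}^2+b(w+\tilde w)^{p-2}\abs{w-\tilde w}^2\bigr)\varpi\dif t.$$
Both solutions lie below the truncation level on $[T,\ell]$. Passing from $(\xi,w)$ to $(\tilde\xi,\tilde w)$ raises the unperturbed convex functional by at least $cd^2$. By the Cauchy--Schwarz inequality it changes the term linear in $\theta$ by at most $Cd\norm\theta_\infty$. This proves \eqref{second}, with $C$ depending only on $p$ and $q$.

We add \eqref{second} for $\theta^+$ and $\theta^-$, with the factors $e^{\mp b_1\delta_i}$, and sum over all cells. The two end cells of each level have action $O(\eps E_i)$. By \eqref{theta} and \eqref{pi}, the errors therefore add up to $\omega\sum_iE_i\delta_i^2$. The bounds on the kernel give the same error in the second difference of $\norm{V^\tau}^2$. With claim~\ref{c-local} we obtain
$$0\ge\Psi(\tau+\delta)+\Psi(\tau-\delta)-2\Psi(\tau)\ge\bigl(b_1^2F_*-\lambda b_2^2-\omega\bigr)\sum_iE_i\delta_i^2.$$
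The bracket is positive, so $\delta=0$.
\end{proofclaim}

\begin{claim}
Let $u$ be made of the cell solutions for $V^\tau$ and $\tau\cdot X$, where $\tau$ is the minimizer. Then $u^p=2p\lambda\,\tau\cdot\rho$, and $u$ solves \eqref{frozen} with $V=V^\tau$ in the ball of radius $\Lambda^{I+1/2}$.
\end{claim}

\begin{proofclaim}
By claim~\ref{c-unique}, the derivative of $\min\Psi$ along a variation of $(\rho,X)$ is the derivative of $\Psi(\tau)$ with $\tau$ held fixed. Define $\tilde\rho$ by $u^p=2p\lambda\,\tau\cdot\tilde\rho$. By claim~\ref{c-local} and lemma~\ref{l-cell}\,(i), we have $u^{q-p}\le2C_0C_1$ on $\Theta_\tau(Z_i)$ in level $i$ units. This bound does not depend on $M$, so $\tilde\rho\le M/2$ on $Z_i$ if $M$ was chosen large. By lemma~\ref{l-cell}\,(ii), $\tilde\rho=o(1)$ on $D_i\setminus Z_i$ and near the ends of $Z_i$.

By claims~\ref{c-local} and~\ref{c-inactive}, $(\rho+t(\tilde\rho-\rho),X)$ is therefore a configuration for small $t\ge0$. The derivative of $\Phi$ in this direction is $2\lambda\norm{I_\alpha\ast(\tau\cdot\tilde\rho-\tau\cdot\rho)}^2$. It follows that $\rho=\tilde\rho$.

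The bounds just proved now show that $\tau'\cdot(\rho,X)$ is a configuration for all small $\tau'$. This change preserves $\min\Psi$, because the minimizer is unique and interior. It also preserves $\abs{n_i}$, and it adds $\tau_i'\abs{n_i}$ to $\int\log r\dif n_i$. By maximality these integrals vanish. The squared terms in $\Phi$ then have zero derivative, so $\cS(V^\tau,\cdot)$ is stationary at $\tau\cdot X$, and lemma~\ref{l-glue} applies.
\end{proofclaim}

We now keep $\Lambda$, $\eta$ and $\eps$ fixed and let $I\to\infty$. In level $i$ units the solutions are bounded on $D_i$, and
$$\int\eps^2u'^2+V^\tau u^p\dif\mu=\int u^q\dif\mu\le C\sum_{i\ge0}E_i<\infty.$$
A subsequence converges locally in $C^1$, and the potentials converge by dominated convergence. The limit is a finite energy solution of \eqref{eqeps} with $\lambda_\eps=1/(2p\lambda)$. In level $i$ units, its maximum and its charge on $D_i$ are bounded below by a positive constant, while it is small at the ends of $D_i$. So it has a local maximum in each $D_i$, and $\int u^p\dif\mu\ge c\sum_i\Lambda^{i(2s-\varsigma)}=\infty$. This completes the proof of proposition~\ref{p-tower}.\qed

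\subsection{Proof of theorems~\ref{t-range} and~\ref{t-gap}}

\begin{proof}[Proof of theorem~\ref{t-gap}]
Let $u$ be the solution of \eqref{eqeps} given by proposition~\ref{p-one} or~\ref{p-tower}. By lemma~\ref{l-signs}, $q\ne\qC$, so we can define $a_\eps,k_\eps>0$ by
$$a_\eps^{(2+\alpha)(q-\qC)/2}=\lambda_\eps\eps^\alpha,\qquad\eps^2k_\eps^2=a_\eps^{q-2}.$$
Then $a_\eps^{-1}u(\cdot/k_\eps)$ solves \eqref{sps}. Its maximum tends to $0$ or to $\infty$ as $\eps\to0$, so we obtain infinitely many distinct solutions. For $p\ge2$ they are positive by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t-range}]
Let $u$ be a nontrivial finite energy solution. By \cite[proposition 5.5]{MMV},
$$\frac{N-2}2\int_{\R^N}\abs{Du}^2+\frac{N+\alpha}{2p}\int_{\R^N}(I_\alpha\ast\abs u^p)\abs u^p=\frac Nq\int_{\R^N}\abs u^q.$$
Testing \eqref{sps} with $u$ shows that the third integral is the sum of the first two. So $\frac1q$ is a convex combination of $\frac12-\frac1N$ and $\frac{N+\alpha}{2Np}$ with positive coefficients. If these two numbers coincide, then $q=\qC$, which is excluded. Hence \eqref{P} holds.

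Conversely, assume \eqref{P}. Since $q\ne q_*$, either $\frac1q$ lies strictly between $\frac12-\frac1N$ and $\frac1{q_*}$, and a solution is given by \cite[theorems 3 and 5]{MMV}, or theorem~\ref{t-gap} applies.
\end{proof}

\end{document}
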